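# On the dressing orbit of the cylinder

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This note is concerned with the conformal immersions $\Psi:\mathbb C\to\mathbb R^3$ of constant mean curvature (CMC-immersions) which arise from the standard cylinder by dressing with a loop $h$ on the unit circle. An immersion of $\mathbb C$ has a *translational symmetry* if
$$\Psi(z+q)=T\Psi(z)\qquad\text{for all }z\in\mathbb C,$$
where $q\neq0$ and $T$ is a proper Euclidean motion. The universal covers of CMC-tori and of Delaunay surfaces are the basic examples. Dorfmeister and Haak proved that the only surfaces in the dressing orbit with such a symmetry are cylinders [6, Theorem 3.7]. We give a simpler proof of this theorem and of its two corollaries.

The original proof assigns to the symmetry a unitary monodromy loop and carries it through the Birkhoff splitting. It then computes the isotropy of the cylinder under dressing and ends with three cases. The version of these calculations in [7, Chapter 3] works directly with extended frames, but still rests on the monodromy and the isotropy. That version concerns dressing on circles of radius less than one, where the orbit contains all CMC-tori [9, 3].

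Our proof of the theorem uses no monodromy, Birkhoff splitting, isotropy group or case distinction. We show instead that

> *the metric of every surface in the orbit tends to the metric of the cylinder as $|z|\to\infty$.*

A periodic function with a limit at infinity is constant, so the theorem follows. The only result we need from loop group theory is the Iwasawa decomposition.

Chapter 2 recalls the definition of the orbit and the standard formula for the metric. The proof itself is in Chapter 3. In Section 3.1 we write the deviation from the cylinder metric as an integral over a half circle, and in Section 3.2 we estimate it by moving the contour. The theorem and its corollaries are deduced in Section 3.3. Chapter 4 contains an example.

Several of the ideas have precedents. The formula of Section 3.1 is an analogue of the trace formula of Deift and Trubowitz [4], which recovers a potential from its reflection coefficient and a squared Jost function. Moving a contour according to the sign of the real part of the phase is the basic device of the method of Deift and Zhou [5]. Estimates for the positive Iwasawa factor were used by Kilian, Rossman and Schmitt [10] to study Delaunay ends. Biswas, Guin, Kumar and Mohanty [1] bound the metric by means of the Gram matrix of this factor, which is also our starting point. For Smyth surfaces, much finer asymptotics are due to Bobenko and Its [2]. We are not aware of an earlier statement of the limit above for arbitrary $h$.

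## 2 The dressing orbit

**2.1** We use the conventions of [6]. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and fix $s>\frac12$. The group $\Lambda\mathbf{SL}(2,\mathbb C)_\sigma$ consists of the loops $g:S^1\to\mathbf{SL}(2,\mathbb C)$ of Sobolev class $H^s$ which satisfy
$$g(-\lambda)=\sigma_3\,g(\lambda)\,\sigma_3 .$$
Such loops are continuous. Their diagonal entries are even in $\lambda$ and their off-diagonal entries are odd.

The unitary loops form the subgroup $\Lambda\mathbf{SU}(2)_\sigma$. The loops which extend holomorphically to the unit disk form the subgroup $\Lambda^+$. An element of $\Lambda^+$ is continuous on the closed disk and diagonal at $\lambda=0$. We write $\Lambda_B^+$ for the subgroup on which the diagonal entries at $\lambda=0$ are positive.

We quote the following result from [11, Theorem 8.1.1] and [8].

**Theorem (Iwasawa decomposition):** *Multiplication*
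$$\Lambda\mathbf{SU}(2)_\sigma\times\Lambda_B^+\longrightarrow\Lambda\mathbf{SL}(2,\mathbb C)_\sigma$$
*is a diffeomorphism.*

**2.2** Set
$$A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \phi(z,\lambda)=\lambda^{-1}z-\lambda\bar z .$$
For $\lambda\in S^1$ the function $\phi$ is purely imaginary. Given $h\in\Lambda^+$, the Iwasawa decomposition
$$h(\lambda)\,e^{\phi A}=F(z,\lambda)\,p(z,\lambda),\qquad p(z,0)=\operatorname{diag}(\rho,\rho^{-1}),\tag{2.2.1}$$
defines the *dressed frame* $F$ and a smooth function $\rho:\mathbb C\to(0,\infty)$. At $z=0$ we have $F(0,\lambda)=h_0$, the $\lambda$-independent unitary diagonal matrix for which $h_0^{-1}h\in\Lambda_B^+$.

We identify $w\in\mathbb R^3$ with $J(w)=-\frac i2\sum_k w_k\sigma_k$, so that $|w|^2=4\det J(w)$. For fixed $\lambda=e^{i\theta}$, Sym's formula
$$J(\Psi)=\frac{\partial F}{\partial\theta}F^{-1}+\frac i2F\sigma_3F^{-1}\tag{2.2.2}$$
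gives a CMC-immersion $\Psi$. These immersions make up the *dressing orbit of the standard cylinder*. The standard cylinder itself belongs to $h=I$, $F=e^{\phi A}$, and is given by
$$\Psi_0(z)=\big(4\operatorname{Re}(z/\lambda),\ -\sin(4\operatorname{Im}(z/\lambda)),\ -\cos(4\operatorname{Im}(z/\lambda))\big).$$

**Remark:** In [6] the orbit is described by the negative Birkhoff factor of $he^{\lambda^{-1}zA}$. That loop differs from $he^{\phi A}$ by a right factor in $\Lambda^+$. The two frames therefore differ by a unitary diagonal right factor which is independent of $\lambda$. This factor drops out of (2.2.2), so both descriptions give the same immersions.

**2.3** The next lemma is standard. We include the computation for completeness.

**Lemma:** *The metric induced by $\Psi$ is $16\rho^4|dz|^2$. If $\rho\equiv1$, then $F=h_0e^{\phi A}$, and $\Psi$ is the standard cylinder rotated about the $e_3$-axis.*

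**Proof:** By (2.2.1),
$$\alpha:=F^{-1}dF=pAp^{-1}\,d\phi-dp\;p^{-1}.$$
The only term of negative degree in $\lambda$ on the right is $\lambda^{-1}U\,dz$, where
$$U=\begin{pmatrix}0&\rho^2\\ \rho^{-2}&0\end{pmatrix}.$$
The $d\bar z$-part of the term of degree zero is $-(\log\rho)_{\bar z}\,\sigma_3\,d\bar z$. Since $\alpha$ is skew-Hermitian on $S^1$, these two terms determine it:
$$\alpha=\lambda^{-1}U\,dz+\big((\log\rho)_z\,dz-(\log\rho)_{\bar z}\,d\bar z\big)\sigma_3-\lambda U^\top d\bar z .\tag{2.3.1}$$
As $F(0,\lambda)=h_0$, this shows in particular that $F$ is smooth in $\theta$. Differentiating (2.2.2) gives
$$dJ(\Psi)=F\Big(\frac{\partial\alpha}{\partial\theta}+\frac i2[\alpha,\sigma_3]\Big)F^{-1}
=-2i\rho^2\,F\begin{pmatrix}0&\lambda^{-1}dz\\ \lambda\,d\bar z&0\end{pmatrix}F^{-1}.$$
The metric is four times the determinant of this matrix, which is $16\rho^4|dz|^2$.

If $\rho\equiv1$, then (2.3.1) reads $\alpha=A\,d\phi$. Hence $F=h_0e^{\phi A}$ and $J(\Psi)=h_0J(\Psi_0)h_0^{-1}$. $\square$

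## 3 Translational symmetries

In this chapter $h\in\Lambda^+$ is fixed. For column vectors $x,y\in\mathbb C^2$ we use both the bilinear product $x^\top y$ and the Hermitian product $x^*y=\bar x^\top y$.

**3.1** The vectors $v_\pm=(1,\pm1)^\top$ satisfy $Av_\pm=\pm v_\pm$. We put
$$r(\lambda)=\frac{(hv_+)^*(hv_-)}{|hv_+|^2}\quad(\lambda\in S^1),\qquad M=\max_{S^1}|hv_+|^2,\qquad G(z,\lambda)=(pv_+)^\top(pv_+).$$
The function $r$ is continuous and does not depend on $z$. The function $G(z,\cdot)$ is holomorphic in the unit disk and continuous on its closure.

**Lemma:** *We have $|G(z,\lambda)|\le M$ for all $z\in\mathbb C$ and $|\lambda|\le1$. For every half circle $C\subset S^1$,*
$$\rho^2-\rho^{-2}=\frac1\pi\operatorname{Re}\int_C r\,e^{-2\phi}\,G\,d\theta .\tag{3.1.1}$$

**Proof:** Let $x=pv_+$ and $y=pv_-$. By (2.2.1), $Fx=e^{\phi}hv_+$ and $Fy=e^{-\phi}hv_-$. On $S^1$ the matrix $F$ is unitary and $\phi$ is imaginary, so
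$$|x|^2=|hv_+|^2,\qquad \frac{x^*y}{|x|^2}=r\,e^{-2\phi}.\tag{3.1.2}$$
In particular $|G|\le|x|^2\le M$ on $S^1$. The maximum principle extends this bound to the disk.

Any two vectors in $\mathbb C^2$ satisfy the identity
$$|x|^2\,(x^\top y)-(x^*y)(x^\top x)=(\bar x_1x_2-x_1\bar x_2)(x_1y_2-x_2y_1).$$
On the right, the first factor is imaginary and the second equals $-2\det p=-2$. We divide by $|x|^2$, take real parts and use (3.1.2). This gives
$$\operatorname{Re}\,(x^\top y)=\operatorname{Re}\,(r\,e^{-2\phi}G)\qquad\text{on }S^1 .\tag{3.1.3}$$

Finally, the function
$$x^\top y=p_{11}^2-p_{12}^2+p_{21}^2-p_{22}^2$$
is holomorphic in the disk and takes the real value $\rho^2-\rho^{-2}$ at $\lambda=0$. This value is its mean over $S^1$. The function is even in $\lambda$, so the value is also its mean over $C$. Now (3.1.3) gives (3.1.1). $\square$

**3.2** We are free to choose the half circle in (3.1.1). We take the one centered at $z/|z|$, because $e^{-2\phi}$ is small in the adjacent half disk.

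**Proposition:** *$\rho(z)\to1$ as $|z|\to\infty$.*

**Proof:** Write $z=t\omega$ with $t>0$ and $|\omega|=1$, and substitute $\lambda=\omega\mu$. Then $\phi=t(\mu^{-1}-\mu)$. We use (3.1.1) for the half circle $\operatorname{Re}\mu\ge0$.

Given $\varepsilon>0$, choose a Laurent polynomial $R$ with $|r-R|\le\varepsilon$ on $S^1$. Replacing $r$ by $R$ changes the right side of (3.1.1) by at most $M\varepsilon$. The integrand then becomes
$$R(\omega\mu)\,G(z,\omega\mu)\,e^{-2t(\mu^{-1}-\mu)}\,\frac{d\mu}{i\mu},$$
which is holomorphic for $0<|\mu|<1$ and continuous up to $|\mu|=1$. By Cauchy's theorem we may replace the half circle by the broken line $\Gamma$ from $-i$ through $\frac12$ to $i$.

On $\Gamma$ we have $\frac13\le|\mu|\le1$. Let $K$ be the maximum of $|R(\lambda)/\lambda|$ on the annulus $\frac13\le|\lambda|\le1$. Then
$$|\rho^2-\rho^{-2}|\le M\varepsilon+\frac{MK}{\pi}\int_\Gamma e^{-2t\operatorname{Re}(\mu^{-1}-\mu)}\,|d\mu| ,\tag{3.2.1}$$
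and the right side does not depend on $\omega$. Except at the two endpoints of $\Gamma$,
$$\operatorname{Re}(\mu^{-1}-\mu)=(|\mu|^{-2}-1)\operatorname{Re}\mu>0 .$$
By dominated convergence, the integral in (3.2.1) tends to $0$ as $t\to\infty$. Since $\varepsilon$ was arbitrary, $\rho^2-\rho^{-2}\to0$, that is, $\rho\to1$. $\square$

**3.3** We can now prove the theorem of Dorfmeister and Haak.

**Theorem:** *Let $\Psi$ lie in the dressing orbit of the standard cylinder. Assume that $\Psi$ has a translational symmetry, or merely that its metric is invariant under a translation $z\mapsto z+q$, $q\ne0$. Then $\Psi$ is the standard cylinder, up to a rotation.*

**Proof:** Euclidean motions preserve the induced metric. So in either case Lemma 2.3 gives $\rho(z+q)=\rho(z)$. By Proposition 3.2,
$$\rho(z)=\lim_{n\to\infty}\rho(z+nq)=1\qquad\text{for every }z\in\mathbb C .$$
The second part of Lemma 2.3 completes the proof. $\square$

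The two corollaries of [6, Section 3.7] follow as well. For the first we borrow an observation on essential singularities from the proof in [6].

**Corollary 1:** *Under the assumptions of the theorem, $h=h_0H$, where $h_0$ is unitary and independent of $\lambda$, and $H\in\Lambda^+$ commutes with $A$.*

**Proof:** Put $H=h_0^{-1}h$. Since $F=h_0e^{\phi A}$, Eq. (2.2.1) gives $p=e^{-\phi A}He^{\phi A}$. Therefore
$$v_\mp^\top\,p\,v_\pm=e^{\pm2\phi}\;v_\mp^\top Hv_\pm$$
on $S^1$, and by analytic continuation on the punctured disk. For $z=1$ the function $e^{\pm2\phi}$ has an essential singularity at $\lambda=0$, so it is not a quotient of two functions holomorphic there. Hence $v_\mp^\top Hv_\pm\equiv0$. This says that $H$ is diagonal in the eigenbasis $v_+,v_-$ of $A$. $\square$

**Corollary 2:** *The orbit contains no CMC-torus and no Delaunay surface other than the cylinder. In particular, the CMC-surfaces without umbilics do not form a single dressing orbit.*

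**Proof:** Suppose that $\Psi$ is the universal cover of an immersed torus or annulus. A nontrivial deck transformation is a biholomorphic map of $\mathbb C$ without fixed points. It is therefore a translation, and it leaves $\Psi$ invariant. By the theorem, $\Psi$ is a cylinder. The last statement follows because Delaunay surfaces have no umbilics. $\square$

**Remark:** The proof uses in (3.1.2) that $F$ is unitary on the circle which bounds the domain of $p$. This fails for dressing on smaller circles, in agreement with the presence of tori in those larger orbits.

## 4 An example

**4.1** Let $h=\operatorname{diag}(\kappa,\kappa^{-1})$ with $\kappa>0$, $\kappa\ne1$. For $|\omega|=1$ we have $\phi(\omega z,\omega\lambda)=\phi(z,\lambda)$. By the uniqueness of the decomposition (2.2.1), $\rho$ depends only on $|z|$. These are the Smyth surfaces without umbilics considered in [6, Chapter 5]. Since $\rho(0)=\kappa$, the function $\rho$ is not identically $1$.

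Here $r=(\kappa^2-\kappa^{-2})/(\kappa^2+\kappa^{-2})$ is constant, so we may take $R=r$ and $\varepsilon=0$ in (3.2.1). The points of $\Gamma$ are $\mu=\frac\tau2\pm i(1-\tau)$, $0\le\tau\le1$, and they satisfy
$$\operatorname{Re}(\mu^{-1}-\mu)\ge(1-|\mu|^2)\operatorname{Re}\mu\ge\tfrac38\tau^2 .$$
The integral in (3.2.1) is thus bounded by a Gaussian integral, and we obtain the rate
$$\rho(z)=1+O(|z|^{-1/2}).$$
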